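\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbf P}
\newcommand{\En}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}


\begin{document}

\title{Intersections in unimodular random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two independent random walks on a unimodular random graph with square integrable degree intersect infinitely often if and only if $\sum_n n\,p_n(\rho,\rho)=\infty$. This series therefore decides whether the wired uniform spanning forest is connected. The criterion was known for transitive graphs by work of Lyons, Peres and Schramm. Its analogue holds for any number of walks, and the moment assumption is sharp.

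We give two applications. The intersection property passes from such a graph to the infinite clusters of every invariant percolation on it. It also holds for every distributional limit of sphere packings in $\R^4$ with square integrable degree.
\end{abstract}

\maketitle

\section{Introduction}

An infinite connected graph has the {\em $k$-intersection property} if $k$ independent simple random walks on it, started at arbitrary vertices, almost surely have infinitely many vertices in common. The walks need not visit these vertices at the same time. Erd\H{o}s and Taylor \cite{ET} proved that $\Z^d$ has the $2$-intersection property exactly when $d\leq 4$, and the $3$-intersection property exactly when $d\leq 3$. Both thresholds can be read off the Green function
$$ g(x,y)=\frac{1}{\deg(y)}\sum_{n\geq 0}p_n(x,y)\in(0,\infty]\, , $$
where $p_n$ denotes the $n$-step transition probability: the walks keep intersecting precisely when $\sum_y g(x,y)^k=\infty$.

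For two walks, Lyons, Peres and Schramm \cite[Theorem 1.4]{LPS} extended this criterion to all transitive graphs. They also observed that it fails in general. If a copy of $\Z$ is attached to $\Z^5$, then the sum diverges, yet two walks intersect finitely often. Between these two settings lie the {\em unimodular random graphs}, which are homogeneous only in distribution and include percolation clusters and local limits of finite graphs. Halberstam and Hutchcroft \cite[Section 4.1]{HH} proved that on such a graph, with square integrable degree, two walks intersect infinitely often if and only if the expected number of intersections is infinite given the graph {\em and one of the walks}. This leaves the problem of whether the Green function alone decides the matter. We prove that it does.

\begin{theorem}\label{main}
Let $k\geq 2$ and let $(G,\rho)$ be an infinite unimodular random graph with $\E[\deg(\rho)^k]<\infty$. Almost surely, $G$ has the $k$-intersection property if and only if
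\begin{equation}\label{criterion}
\sum_{x} g(\rho,x)^k=\infty\, ,
\end{equation}
and otherwise $k$ independent walks almost surely have finitely many vertices in common. The ``if'' direction requires only $\E[\deg(\rho)]<\infty$.
\end{theorem}

\begin{corollary}\label{forest}
Let $(G,\rho)$ be an infinite unimodular random graph with $\E[\deg(\rho)^2]<\infty$. Almost surely, the wired uniform spanning forest of $G$ is a single tree if $\sum_n n\,p_n(\rho,\rho)=\infty$, and has infinitely many trees if the series converges.
\end{corollary}

The series here are evaluated in the sampled graph and are not averaged over it. In particular, the forest is connected when the almost sure spectral dimension is below $4$ and disconnected when it is above $4$. \\

Recurrence passes to subgraphs by Rayleigh's principle, but the intersection property does not: inside $\Z^3$ one finds two half-spaces joined through a single vertex. It is suggested in \cite{HH} that the property should nevertheless pass to reasonable subgraphs. This is proved there for unimodular subgraphs of $\Z^d$ with $d\leq 4$, and the authors note that their method covers transitive graphs of at most quartic growth. Our next result needs neither transitivity nor a growth assumption. Write $\En_G(f)=\sum_{(x,y)\in E(G)}(f(x)-f(y))^2$ for the Dirichlet energy.

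\begin{theorem}\label{monotone}
Let $(G,\rho)$ be an infinite unimodular random graph with $\E[\deg(\rho)^k]<\infty$ that almost surely has the $k$-intersection property, where $k\geq 2$. Let $H$ be an invariant random graph on $V(G)$ such that, for some constant $C$,
\begin{equation}\label{energy}
\E\big[\En_H(f)\mid G\big]\leq C\,\En_G(f)\qquad\text{for all finitely supported } f\, .
\end{equation}
Then almost surely every infinite component of $H$ has the $k$-intersection property.
\end{theorem}

Condition \eqref{energy} holds for every invariant percolation on $G$. It also allows each edge to be replaced by a random number of parallel edges with bounded conditional mean. When $G$ has bounded degrees, such edges may moreover be added between any two vertices at bounded distance. \\

Say that a finite graph is {\em packed in $\R^d$} if its vertices can be represented by closed balls in $\R^d$ with disjoint interiors so that adjacent vertices have tangent balls. The radii are arbitrary, and tangent balls need not be adjacent. Our last result shows that the dimensions found by Erd\H{o}s and Taylor apply to all limits of such graphs.

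\begin{theorem}\label{packing}
Let $(U,\rho)$ be an infinite distributional limit of finite graphs packed in $\R^d$.
\begin{enumerate}
\item If $d\leq 4$ and $\E[\deg(\rho)^2]<\infty$, then almost surely $U$ has the $2$-intersection property and its wired uniform spanning forest is connected.
\item If $d\leq 3$ and $\E[\deg(\rho)^3]<\infty$, then almost surely $U$ has the $3$-intersection property.
\end{enumerate}
\end{theorem}

The second moment proof in \cite{LPS} uses that the truncated sums in \eqref{criterion} are the same at all vertices, which is no longer true in a random graph. We argue in the opposite direction. On any transient graph, we show that $g^k$ is summable over the vertices from which the walks separate quickly (Theorem \ref{separate}). We then use a maximum principle and mass transport to show that the remaining vertices cannot make the sum diverge (Lemma \ref{weights}).

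\subsection{Unimodular random graphs}\label{sec-unimod}
Our graphs are locally finite and have no loops, but may have parallel edges. We write $B(x,r)$ for the ball of radius $r$ around $x$ in the graph distance. A random connected rooted graph $(G,\rho)$ is {\em unimodular} if it satisfies the mass transport principle
\begin{equation}\label{mtp}
\E\sum_x F(G,\rho,x)=\E\sum_x F(G,x,\rho)
\end{equation}
for every measurable $F\geq 0$ that depends only on the isomorphism class of a graph with two marked vertices. We refer to Aldous and Lyons \cite{AL} for the theory. A function $f(x)$, a kernel $K(x,y)$ or a set of vertices is {\em invariant} if it is determined measurably by the unrooted graph and is respected by isomorphisms. By \eqref{mtp}, an invariant set that almost surely misses the root is almost surely empty. We use this fact several times.

An {\em invariant random graph} on $V(G)$ is a random graph $H$ on this vertex set whose conditional law is determined by the unrooted graph $G$ in the same manner. Averaging over $H$ shows that \eqref{mtp} remains true when $F$ also depends on $H$. Hence the component of $\rho$ in $H$ is unimodular, and it remains so when conditioned to be infinite.

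Let $G_n$ be finite graphs, possibly random or disconnected, and let $\rho_n$ be a uniform vertex of $G_n$. Following Benjamini and Schramm \cite{BS}, we call $(U,\rho)$ their {\em distributional limit} if for each $r$ the rooted ball $B(\rho_n,r)$ converges in law to $B(\rho,r)$. Every such limit is unimodular.

\subsection{Spanning forests and sphere packings}\label{sec-background}
The {\em wired uniform spanning forest} of an infinite graph is the weak limit of the uniform spanning trees of an exhaustion by finite sets, with the complement of each set contracted to a vertex. Pemantle \cite{P} proved that on $\Z^d$ it is connected if and only if $d\leq 4$. On any connected graph, it is almost surely a single tree if the $2$-intersection property holds, and it almost surely has infinitely many trees if two independent walks almost surely intersect finitely often. See \cite[Theorems 9.2 and 9.4]{BLPS}, which rely on \cite{LPS}.

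Limits of bounded degree graphs packed in $\R^2$ are recurrent \cite{BS}. In higher dimensions, Benjamini and Curien \cite{BC} proved that the limit is $d$-parabolic when tangent balls have comparable radii, but this is a statement about $\ell^d$ energies rather than about the walk. Lee \cite{Lee} proved that if the degree has an exponential tail, then $p_{2n}(\rho,\rho)\geq n^{-d/2}(\log n)^{-C}$ with high probability. For $d=4$ the logarithmic factor leaves the series of Corollary \ref{forest} undecided. In Section \ref{sec-pack} we bound the Green function directly, with no logarithmic loss.

\subsection{Sharpness}
The $k$-th moment in Theorem \ref{main} cannot be replaced by the $p$-th moment for any $1\leq p<k$. We use a variant of an example of Gurel-Gurevich and Nachmias \cite[Section 1.3]{GN}. The distributional limit of finite binary trees is a one-ended tree in which the root is at height $j$ above the leaves with probability $2^{-j-1}$. Fix $b$ with $2^{1/k}<b<2^{1/p}$ and replace every edge between heights $j$ and $j+1$ by $\lceil b^j\rceil$ parallel edges. The result is unimodular and transient, and $\E[\deg(\rho)^p]<\infty$. Each walk visits all ancestors of its starting point, so the $k$-intersection property holds.

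On the other hand, if the lowest common ancestor of $\rho$ and $x$ has height $j$, then $g(\rho,x)$ is the resistance from this ancestor to infinity, which is $O(b^{-j})$. There are fewer than $2^{j+1}$ such vertices $x$, so the sum in \eqref{criterion} converges. When $k=2$ the series of Corollary \ref{forest} converges as well, by \eqref{bubble} and Lemma \ref{weights} below.

The lattices $\Z^5$ and $\Z^4$ show that the dimensions in Theorem \ref{packing} cannot be increased. We do not address whether the moment assumptions in Theorems \ref{monotone} and \ref{packing} are optimal.

\section{Preliminaries on Green functions and invariant kernels}

Throughout the paper $k\geq 2$ is a fixed integer, and $\langle\cdot,\cdot\rangle$ is the inner product of $\ell^2(V)$ with respect to counting measure.

\subsection{Green functions}
Let $G=(V,E)$ be connected and transient, and write $\prob_x$ and $\E_x$ for walks started at $x$. The Green function is symmetric, and $g(x,y)/g(y,y)$ is the probability that the walk from $x$ visits $y$. The strong Markov property therefore gives
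\begin{equation}\label{triangle}
g(x,y)\,g(y,z)\leq g(y,y)\,g(x,z)\, .
\end{equation}
For $w:V\to[0,\infty)$ define the potential
$$ \Phi_w(x)=\sum_y g(x,y)^k\,w(y)\, . $$
By \eqref{triangle}, if $\Phi_w$ is finite at one vertex, then it is finite at all vertices.

Entrywise powers of Green matrices are known to be Green matrices again, see \cite{Chen, DMS}. We need only the following two elementary features of the kernel $g^k$, so we prove them directly.

\begin{lemma}\label{maxprinciple}
If $\Phi_w\leq M$ on the support of $w$, where $M\geq 0$, then $\Phi_w\leq M$ on $V$.
\end{lemma}
\begin{proof}
Let $\tau\geq 0$ be the hitting time of the support. For $y$ in the support we have $g(x,y)=\E_x[g(X_\tau,y)\one_{\tau<\infty}]$, so $g(x,y)^k\leq \E_x[g(X_\tau,y)^k\one_{\tau<\infty}]$ by Jensen's inequality. Multiplying by $w(y)$ and summing gives $\Phi_w(x)\leq \E_x[\Phi_w(X_\tau)\one_{\tau<\infty}]\leq M$.
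\end{proof}

\begin{lemma}\label{equilibrium}
For every finite nonempty $\Lambda\subset V$ there exists $w\geq 0$ supported in $\Lambda$ such that $\Phi_w=1$ on $\Lambda$ and $\Phi_w\leq 1$ on $V$.
\end{lemma}
\begin{proof}
Let $\mu$ minimize $\sum_{x,y}\mu(x)g(x,y)^k\mu(y)$ among probability measures on $\Lambda$, and let $\gamma>0$ be the minimum. For $x\in\Lambda$, differentiating along $(1-t)\mu+t\delta_x$ at $t=0$ gives $\Phi_\mu(x)\geq\gamma$. Since $\sum_x\mu(x)\Phi_\mu(x)=\gamma$, equality holds on the support of $\mu$. By Lemma \ref{maxprinciple} we have $\Phi_\mu\leq\gamma$ everywhere, and we take $w=\mu/\gamma$.
\end{proof}

We also use Green functions with killing. Here the graph may be finite, recurrent or disconnected. For $\lambda>0$ put
$$ \En^\lambda(f)=\En(f)+\lambda\sum_x(\deg(x)+1)f(x)^2\, , $$
$$ g_\lambda(x,y)=\sum_{\gamma}\prod_{i=0}^{|\gamma|}\frac{1}{\deg(\gamma_i)+\lambda(\deg(\gamma_i)+1)}\, , $$
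where the sum is over all finite paths $\gamma$ from $x$ to $y$, not necessarily simple and with parallel edges distinguished. The kernel $g_\lambda$ is symmetric, and on an infinite connected graph it increases to $g$ as $\lambda\downarrow 0$. All the paths of length $n$ from a given vertex have total weight at most
\begin{equation}\label{tail}
\lambda^{-1}(1+\lambda)^{-n}\, ,
\end{equation}
so the row sums of $g_\lambda$ are bounded in terms of $\lambda$ alone. For finitely supported $u$ we have
\begin{equation}\label{variational}
\langle u,g_\lambda u\rangle=\sup\big\{2\langle u,f\rangle-\En^\lambda(f)\ :\ f\text{ finitely supported}\big\}\, .
\end{equation}
Indeed, restricting the paths to a finite set $\Lambda$ gives the inverse of the matrix of $\En^\lambda$ on functions supported in $\Lambda$, and \eqref{variational} follows by letting $\Lambda\uparrow V$. In particular $g_\lambda$ is positive semidefinite.

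\subsection{Invariant kernels}
Let $(G,\rho)$ be unimodular. The invariant kernels that act on $\ell^2(V)$ with essentially bounded norm form an algebra. It contains the square roots of its positive semidefinite elements, since these are norm limits of polynomials. The functional $\Tr(K)=\E[K(\rho,\rho)]$ satisfies $\Tr(JK)=\Tr(KJ)$ by \eqref{mtp}. This trace was used in \cite[Section 5]{AL} to compare expected return probabilities, and we use it in a similar way. Write $J\preceq K$ if $K-J$ is positive semidefinite.

\begin{lemma}\label{trace}
Let $J$ and $K$ be invariant symmetric kernels with non-negative entries and with row sums bounded by a constant. If $0\preceq J\preceq K$, then
$$ \E\sum_x J(\rho,x)^k\leq\E\sum_x K(\rho,x)^k\, . $$
\end{lemma}
\begin{proof}
Put $P=K-J$ and $Q(x,y)=\sum_{j=0}^{k-1}K(x,y)^jJ(x,y)^{k-1-j}$. Both are symmetric with bounded absolute row sums, so they belong to the algebra. We have $P\succeq 0$ by assumption and $Q\succeq 0$ by Schur's product theorem. The right hand side minus the left hand side equals $\Tr(PQ)=\Tr(Q^{1/2}PQ^{1/2})\geq 0$.
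\end{proof}

\section{Vertices from which the walks separate}

In this section $G=(V,E)$ is a fixed connected transient graph. For integers $R,M\geq 1$ let $A_{R,M}$ be the set of vertices $x$ such that
\begin{enumerate}
\item $|B(x,2R)|\leq M$ and $g(x,x)\leq M$, and
\item the probability that $k$ independent walks from $x$ have a common vertex outside $B(x,R)$ is at most $2^{-k-1}$.
\end{enumerate}
If the walks from $x$ almost surely have finitely many common vertices, then $x\in A_{R,M}$ for some $R$ and $M$. The following estimate assumes no homogeneity of $G$.

\begin{theorem}\label{separate}
For all $R,M\geq 1$ and every vertex $o$,
$$ \sum_{x\in A_{R,M}}g(o,x)^k\leq 2M^{k+1}\, . $$
\end{theorem}

We first bound intersection probabilities from below by a weighted second moment computation, as in \cite{FS, LPS}.

\begin{lemma}\label{secondmoment}
Let $w\geq 0$ be finitely supported with $\Phi_w\leq 1$ on $V$. Then $k$ independent walks from $x$ have a common vertex in the support of $w$ with probability at least $2^{-k}\Phi_w(x)$.
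\end{lemma}
\begin{proof}
We may assume that $w\not\equiv 0$. Let $L_i(y)$ be the number of visits of the $i$-th walk to $y$ divided by $\deg(y)$, and put $Z=\sum_y w(y)\prod_{i=1}^kL_i(y)$. Then $\E_x[Z]=\Phi_w(x)$. Splitting according to which of two visits comes first,
$$ \E_x[L_i(y)L_i(z)]\leq\big(g(x,y)+g(x,z)\big)\,g(y,z)\, . $$
Using independence, the inequality $(a+b)^k\leq 2^{k-1}(a^k+b^k)$ and the symmetry between $y$ and $z$, we get
$$ \E_x[Z^2]\leq 2^k\sum_y w(y)\,g(x,y)^k\,\Phi_w(y)\leq 2^k\,\Phi_w(x)\, . $$
The lemma follows from $\prob_x(Z>0)\geq \E_x[Z]^2/\E_x[Z^2]$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{separate}.}
Let $\Lambda\subset A_{R,M}$ be finite and nonempty, and let $w$ be given by Lemma \ref{equilibrium}. Fix $x\in\Lambda$ and apply Lemma \ref{secondmoment} to the restriction of $w$ to $V\setminus B(x,R)$. By condition (2), this restriction contributes at most $1/2$ to $\Phi_w(x)$. Since $\Phi_w(x)=1$,
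$$ \sum_{y\in B(x,R)}g(x,y)^k\,w(y)\geq\frac12\, . $$
Multiply by $g(o,x)^k$ and use \eqref{triangle} together with $g(x,x)\leq M$. This gives
$$ g(o,x)^k\leq 2M^k\sum_{y\in B(x,R)}g(o,y)^k\,w(y)\, . $$
A vertex $y$ lies in $B(x,R)$ for at most $M$ vertices $x\in\Lambda$, because all such vertices are within distance $2R$ of any one of them. Summing over $x$ yields
$$ \sum_{x\in\Lambda}g(o,x)^k\leq 2M^{k+1}\Phi_w(o)\leq 2M^{k+1}\, . $$
Since $\Lambda$ was arbitrary, the theorem follows. \qed

\section{Passing from an invariant set to the whole graph}

\subsection{Changing the weights}
The set $A_{R,M}$ may have small density, and Theorem \ref{separate} says nothing about its complement. In a unimodular graph the complement takes care of itself.

\begin{lemma}\label{weights}
Let $(G,\rho)$ be an infinite unimodular random graph, let $A$ be an invariant set of vertices, and let $f\geq 0$ be an invariant function with $\E[f(\rho)]<\infty$. Almost surely,
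$$ A\neq\emptyset\ \text{ and }\ \sum_{x\in A}g(\rho,x)^k<\infty\qquad\Longrightarrow\qquad\sum_{x\in V}g(\rho,x)^kf(x)<\infty\, . $$
\end{lemma}
\begin{proof}
For an integer $M$ consider the invariant set
$$ A_M=\Big\{a\in A\ :\ \sum_{y\in A}g(a,y)^k\leq M\Big\}\, , $$
which is empty when $G$ is recurrent. Lemma \ref{maxprinciple} with $w=\one_{A_M}$ shows that $\sum_{y\in A_M}g(x,y)^k\leq M$ for {\em every} vertex $x$. Hence, by \eqref{mtp} and the symmetry of $g$,
$$ \E\Big[\one_{A_M}(\rho)\sum_x g(\rho,x)^kf(x)\Big]=\E\Big[f(\rho)\sum_{y\in A_M}g(\rho,y)^k\Big]\leq M\,\E[f(\rho)]\, . $$
So the invariant set $\{a\in A_M:\Phi_f(a)=\infty\}$ almost surely misses the root, and is therefore almost surely empty for all $M$. Under the hypothesis of the implication, $G$ is transient and $\Phi_{\one_A}$ is finite everywhere, so some $A_M$ is nonempty. Then $\Phi_f$ is finite at a vertex of $A_M$, and hence at $\rho$.
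\end{proof}

\subsection{A zero-one law}
Let $u_k(x_1,\ldots,x_k)$ be the probability, given the graph, that independent walks from $x_1,\ldots,x_k$ have infinitely many vertices in common. The case $k=2$ of the next lemma is known, see \cite{AHNR}. We include the short argument.

\begin{lemma}\label{zeroone}
If $(G,\rho)$ is an infinite unimodular random graph with $\E[\deg(\rho)]<\infty$, then almost surely $u_k\equiv 0$ or $u_k\equiv 1$.
\end{lemma}
\begin{proof}
The function $u_k$ is harmonic in each variable. By the maximum principle, it is constant if it takes the value $0$ or $1$ anywhere.

Let $k=2$. Bias the law of $(G,\rho)$ by $\deg(\rho)$, which does not change null sets, and join two independent walks from $\rho$ into a path $(X_n)_{n\in\Z}$. Then the law of $(G,(X_n)_{n\in\Z})$ is invariant under time shifts \cite[Section 4]{AL}. The event $\I$ that the two halves have infinitely many common vertices is shift invariant. Given $\eps>0$, approximate $\I$ up to probability $\eps$ by an event depending on $G$ and finitely many steps. Shifting this event in the two directions gives events $\I^+$ and $\I^-$, each within $\eps$ of $\I$, which involve only non-negative and only non-positive times, respectively. They are independent given $(G,\rho)$, so
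$$ \E[u_2(\rho,\rho)]\leq\prob(\I^+\cap\I^-)+2\eps\leq\E[u_2(\rho,\rho)^2]+4\eps\, . $$
Thus $u_2(\rho,\rho)\in\{0,1\}$ almost surely.

Now let $k$ be arbitrary. If $u_2\equiv 0$, then $u_k\equiv 0$. If $u_2\equiv 1$, then a bounded harmonic function almost surely has the same limit along any two independent walks, and taking expectations shows that it is constant. Hence $u_k$ is constant. By L\'evy's zero-one law, its values along the walks converge to an indicator, so the constant is $0$ or $1$.
\end{proof}

\section{Distributional limits of sphere packings}\label{sec-pack}

In this section $(d,k)$ is either $(4,2)$ or $(3,3)$, so that
\begin{equation}\label{conjugate}
\frac1k+\frac2d=1\, .
\end{equation}

\begin{theorem}\label{packgreen}
Let $(U,\rho)$ be an infinite distributional limit of finite graphs packed in $\R^d$, with $\E[\deg(\rho)^k]<\infty$. Then $\sum_x g(\rho,x)^k=\infty$ almost surely.
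\end{theorem}

\subsection{Annuli and test functions}
An {\em annulus} is a set $\A=\{z\in\R^d: r\leq|z-a|<R\}$ with $0\leq r<R<\infty$, and its double is $2\A=\{z: r/2\leq|z-a|<2R\}$. We use the following decomposition of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY}, which builds on work of Korevaar \cite{K}.

\begin{theorem}[\cite{GNY}]\label{annuli}
There exists $c_0=c_0(d)>0$ such that for every finite nonzero non-atomic Borel measure $\nu$ on $\R^d$ and every integer $m\geq 1$ there are annuli $\A_1,\ldots,\A_m$ with pairwise disjoint doubles and $\nu(\A_i)\geq c_0\,\nu(\R^d)/m$.
\end{theorem}

To an annulus we attach the usual cutoff function
$$ F_\A(z)=\min\Big\{1,\ \Big(\frac{2|z-a|}{r}-1\Big)_+,\ \Big(2-\frac{|z-a|}{R}\Big)_+\Big\}\, , $$
where the middle term is omitted if $r=0$. It equals $1$ on $\A$ and vanishes outside $2\A$. We transfer it to a packed graph by a volume comparison, in the manner of \cite{ST}. Write $\osc(F,P)=\max_PF-\min_PF$.

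\begin{lemma}\label{oscillation}
For every annulus $\A$ and every family $(P_v)$ of closed balls with disjoint interiors, $\sum_v\osc(F_\A,P_v)^d\leq C_0:=2\cdot 12^d$.
\end{lemma}
\begin{proof}
The function $F_\A$ is the minimum of at most two functions $F$ of the following kind: $F$ takes values in $[0,1]$, is $(2/t)$-Lipschitz, and is constant outside the ball of radius $t$ around $a$. Here $t=r$ or $t=2R$. The oscillation of a minimum is at most the larger of the two oscillations, so it suffices to bound the sum for such an $F$ by $12^d$.

Let $r_v$ be the radius of $P_v$ and $t_v=\min\{r_v,t\}$. Then $\osc(F,P_v)\leq 4t_v/t$. If the oscillation is positive, then $P_v$ has a point within distance $t$ of $a$. This point lies in a ball of radius $t_v$ contained in $P_v$, and that ball is within distance $3t$ of $a$. Comparing volumes gives $\sum t_v^d\leq(3t)^d$, where the sum is over the balls with positive oscillation.
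\end{proof}

\subsection{Finite packed graphs}
For an integer $s\geq 1$ put $\lambda=s^{-2/d}$ and define, in any graph,
$$ T_s(x)=\sup_{|S|\leq s}\ \sum_{y\in S}g_\lambda(x,y)\, . $$

\begin{lemma}\label{finitegraph}
For all $\eps\in(0,1)$ and $D\geq 1$ there exist $c>0$ and $s_0<\infty$ with the following property. Let $G$ be a graph with $N$ vertices that is packed in $\R^d$ and satisfies $\sum_v\deg(v)^k\leq D^kN$, and let $s_0\leq s\leq N$. Then $T_s(x)\geq c\,s^{2/d}$ for all but at most $\eps N$ vertices $x$.
\end{lemma}
\begin{proof}
It suffices to find one such $x$ in every set $W$ of at least $\eps N$ vertices. Let $(P_v)$ be the packing, and let $\nu$ be the sum over $v\in W$ of the uniform probability measure on $P_v$. Put $m=\lceil 3N/s\rceil\leq 4N/s$. Theorem \ref{annuli} gives annuli $\A_1,\ldots,\A_m$ with disjoint doubles and
\begin{equation}\label{mass}
\nu(\A_i)\geq c_0\,\eps s/4\, .
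\end{equation}
Let $\varphi_i(v)$ be the value of $F_{\A_i}$ at the center of $P_v$. These functions have disjoint supports. Put $\omega(v)=\max_i\osc(F_{\A_i},P_v)$, so that $\sum_v\omega(v)^d\leq C_0m$ by Lemma \ref{oscillation}.

If $u$ and $v$ are adjacent, then their balls share a point, so $|\varphi_i(u)-\varphi_i(v)|\leq\omega(u)+\omega(v)$. This difference is nonzero for at most two indices $i$. By H\"older's inequality and \eqref{conjugate},
$$ \sum_i\En(\varphi_i)\leq 4\sum_v\deg(v)\,\omega(v)^2\leq 4DN^{1/k}(C_0m)^{2/d}\leq 4C_0D\,m\,s^{1/k}\, , $$
where the last step uses $N\leq ms$. The killing terms add up to at most
$$ \lambda\sum_v(\deg(v)+1)\leq 2DNs^{-2/d}\leq 2D\,m\,s^{1/k}\, . $$
So the average of $\En^\lambda(\varphi_i)$ over $i$ is at most $6C_0Ds^{1/k}$, and at most $m/3$ of these energies exceed three times this bound. Also, at most $N/s\leq m/3$ of the supports have more than $s$ vertices. Hence some $\varphi=\varphi_i$ is supported on at most $s$ vertices and satisfies
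$$ \En^\lambda(\varphi)\leq 18\,C_0D\,s^{1/k}\, . $$

Let $S=\{v\in W:\varphi(v)\geq 1/2\}$, so that $|S|\leq s$. By \eqref{mass}, at least $c_0\eps s/4$ of the balls $P_v$ with $v\in W$ meet $\A_i$. Such a vertex belongs to $S$ unless $\osc(F_{\A_i},P_v)>1/2$, and by Lemma \ref{oscillation} this happens for at most $2^dC_0$ vertices. Thus $|S|\geq c_0\eps s/8$ if $s_0$ is large enough. Taking $u=\one_S$ in \eqref{variational} and optimizing over multiples of $\varphi$ gives
$$ \sum_{x,y\in S}g_\lambda(x,y)\geq\frac{\langle\one_S,\varphi\rangle^2}{\En^\lambda(\varphi)}\geq\frac{|S|^2}{72\,C_0D\,s^{1/k}}\, . $$
Therefore some $x\in S$ has $\sum_{y\in S}g_\lambda(x,y)\geq c\,s^{1-1/k}=c\,s^{2/d}$, where $c=c_0\eps/(576\,C_0D)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{packgreen}.}
Let $G_n$ be packed graphs converging to $(U,\rho)$, and put $L=\E[\deg(\rho)^k]+1$. If $D_n\to\infty$ slowly enough, then $\E[\deg(\rho_n)^k\one_{\deg(\rho_n)\leq D_n}]\leq L$ for all large $n$. Delete every edge of $G_n$ that has an endpoint of degree larger than $D_n$. The graphs remain packed. Their limit is unchanged, because the maximal degree in $B(\rho_n,r)$ is tight for each $r$. So we may assume that $\E[\deg(\rho_n)^k]\leq L$.

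Fix $\eps\in(0,1)$, let $D=(L/\eps)^{1/k}$, and take $c$ and $s_0$ from Lemma \ref{finitegraph}. By Markov's inequality, $G_n$ satisfies the degree assumption of the lemma with probability at least $1-\eps$. Since $U$ is infinite, $|V(G_n)|\to\infty$ in probability. Hence for each $s\geq s_0$,
$$ \liminf_{n\to\infty}\prob\big(T_s(\rho_n)\geq c\,s^{2/d}\big)\geq 1-2\eps\, . $$
By \eqref{tail}, the function $T_s(x)$ is a uniform limit of functions of finite balls around $x$. So $T_s(\rho_n)$ converges in law to $T_s(\rho)$, and
\begin{equation}\label{lower}
\prob\big(T_s(\rho)\geq c\,s^{2/d}\big)\geq 1-2\eps\qquad\text{for all } s\geq s_0\, .
\end{equation}

On the other hand, for every finite set $\Lambda\subset V(U)$, H\"older's inequality and \eqref{conjugate} give
$$ T_s(\rho)\leq\sum_{y\in\Lambda}g(\rho,y)+s^{2/d}\Big(\sum_{y\notin\Lambda}g(\rho,y)^k\Big)^{1/k}\, . $$
Thus $s^{-2/d}\,T_s(\rho)\to 0$ on the event that $\sum_yg(\rho,y)^k<\infty$. By \eqref{lower} this event has probability at most $2\eps$, and $\eps$ was arbitrary. \qed

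\section{Proof of main results}

\noindent{\bf Proof of Theorem \ref{main}.}
Assume first only that $\E[\deg(\rho)]<\infty$. By Lemma \ref{zeroone}, almost surely either $G$ has the $k$-intersection property or $u_k\equiv 0$. In the second case $G$ is transient and $\rho\in A_{R,M}$ for some integers $R$ and $M$. The sets $A_{R,M}$, taken to be empty in recurrent graphs, are invariant, and $\sum_{x\in A_{R,M}}g(\rho,x)^k<\infty$ by Theorem \ref{separate}. Apply Lemma \ref{weights} with $f=1$ to each of these countably many sets. We get that $\sum_xg(\rho,x)^k<\infty$ almost surely on the event $u_k\equiv 0$. This proves the ``if'' direction.

Now assume that $\E[\deg(\rho)^k]<\infty$. By Lemma \ref{weights} with $A=V$ and $f=\deg^k$, almost surely on the event that \eqref{criterion} fails we have
$$ \sum_x\big(g(\rho,x)\deg(x)\big)^k<\infty\, . $$
The walk from $\rho$ visits $x$ with probability at most $g(\rho,x)\deg(x)$. So the expected number of common vertices of $k$ walks from $\rho$ is finite, and $u_k\equiv 0$. \qed \\

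\noindent{\bf Proof of Corollary \ref{forest}.}
Splitting a closed path at each of its times gives
\begin{equation}\label{bubble}
\sum_{n\geq 0}(n+1)\,p_n(\rho,\rho)=\deg(\rho)\sum_xg(\rho,x)^2\deg(x)\, .
\end{equation}
By Lemma \ref{weights} with $A=V$ and $f=\deg$, the right hand side almost surely converges exactly when $\sum_xg(\rho,x)^2$ does. The corollary now follows from Theorem \ref{main} and the results of \cite{BLPS} quoted in Section \ref{sec-background}. \qed \\

\noindent{\bf Proof of Theorem \ref{monotone}.}
We may assume that $C\geq 1$. Taking $f$ in \eqref{energy} to be the indicator of a vertex gives $\E[\deg_H(x)\mid G]\leq C\deg_G(x)$. Hence $\E[\deg_H(\rho)]<\infty$, and
$$ \E\big[\En_H^\lambda(f)\mid G\big]\leq C\,\En_G^\lambda(f) $$
for all $\lambda>0$ and all finitely supported $f$.

Write $h$ and $h_\lambda$ for the Green functions of $H$, which vanish between different components. Fix $M$ and let $A$ be the set of vertices $x$ that lie in a transient component of $H$ and satisfy $\sum_yh(x,y)^k\leq M$. We claim that $\prob(\rho\in A)=0$. Put $a(x)=\prob(x\in A\mid G)$ and define two invariant kernels on $G$ by
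$$ K(x,y)=\E\big[\one_A(x)\,h_\lambda(x,y)\,\one_A(y)\mid G\big]\, ,\qquad J(x,y)=C^{-1}a(x)\,g_\lambda(x,y)\,a(y)\, . $$
They are symmetric and non-negative, and their row sums are bounded by \eqref{tail}. Let $u$ and $f$ be finitely supported. Apply \eqref{variational} in $H$ to the function $u\one_A$ with the test function $f/C$, and average over $H$. We obtain
$$ \langle u,Ku\rangle\geq C^{-1}\big(2\langle ua,f\rangle-\En_G^\lambda(f)\big)\, . $$
Taking the supremum over $f$ and using \eqref{variational} in $G$ shows that $0\preceq J\preceq K$. By Lemma \ref{trace} and Jensen's inequality,
$$ \E\sum_xJ(\rho,x)^k\leq\E\sum_xK(\rho,x)^k\leq\E\Big[\one_A(\rho)\sum_xh_\lambda(\rho,x)^k\Big]\leq M\, . $$
Letting $\lambda\downarrow 0$, monotone convergence gives
$$ \E\Big[a(\rho)^k\sum_xg(\rho,x)^k\,a(x)^k\Big]\leq C^kM\, . $$

Suppose that $\prob(a(\rho)\geq\delta)>0$ for some $\delta>0$. Almost surely on this event, the invariant set $\{x:a(x)\geq\delta\}$ is nonempty and $g(\rho,\cdot)^k$ is summable over it. Then $\sum_xg(\rho,x)^k<\infty$ by Lemma \ref{weights}, so by Theorem \ref{main} the graph $G$ does not have the $k$-intersection property. This contradicts our assumption and proves the claim.

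Since $M$ was arbitrary, $\sum_xh(\rho,x)^k=\infty$ almost surely on the event that the component of $\rho$ in $H$ is infinite. If this event has positive probability, then conditioned on it the component is unimodular with finite expected degree. By the ``if'' direction of Theorem \ref{main}, it has the $k$-intersection property. Finally, the union of the infinite components without this property almost surely misses the root, so by \eqref{mtp} it is almost surely empty. \qed \\

\noindent{\bf Proof of Theorem \ref{packing}.}
A graph packed in $\R^d$ is also packed in $\R^{d+1}$, using the same centers and radii. So we may take $(d,k)=(4,2)$ in the first part and $(d,k)=(3,3)$ in the second. Theorem \ref{packgreen} verifies \eqref{criterion}, and Theorem \ref{main} gives the $k$-intersection property. The statement about the forest follows as in Section \ref{sec-background}. \qed

\end{document}
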